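\documentclass[12pt]{iopart}

\begin{document}

\title{Optimal constraint damping and nonlinear stability of the covariant BSSN formulation in expanding spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution of constraint violations in the covariant Baumgarte--Shapiro--Shibata--Nakamura (cBSSN) formulation in expanding spacetimes.
After correcting the constraint propagation equations used in earlier work, we find that the formulation has no positive constraint amplification factor against the flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) spacetime.
The damping term proposed earlier for this background, however, makes violations grow faster than any power of time in the matter- and radiation-dominated universes.
We combine it with a second adjustment so that linear violations of all wavelengths decay as the inverse fourth power of the scale factor, which is optimal in the presence of matter.
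For the nonlinear equations, we prove a damping estimate for arbitrary gauges and inhomogeneous solutions.
We also prove the global future stability of the flat FLRW spacetime with a positive cosmological constant under constraint-violating perturbations.
\end{abstract}

\section{Introduction}
Since the first detection of gravitational waves \cite{Abbott}, the interpretation of the signals has relied on numerical solutions of the Einstein equations.
Most codes solve the constraints only at the initial time, so a long simulation needs a formulation in which their violations remain small.
The Baumgarte--Shapiro--Shibata--Nakamura (BSSN) formulation \cite{Shibata,Baumgarte} is a standard choice.
A formulation can be improved by adding constraints to its evolution equations \cite{Detweiler,Brodbeck,Gundlach}.
The effect of such terms is often predicted from the eigenvalues of the constraint propagation equations (CPEs), called constraint amplification factors (CAFs) \cite{Yoneda}.
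\par
The same codes now evolve inhomogeneous universes \cite{Bentivegna,Mertens}, where the natural background is the Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) spacetime.
In these simulations, late-time growth of the constraint violation has been observed even with damping terms \cite{Mertens}.
\par
Brown gave the BSSN formulation a spatially covariant form (cBSSN) \cite{Brown}, and its CPEs were studied in \cite{Urakawa}.
Using these CPEs, Hoshino, Tsuchiya and Yoneda \cite{Hoshino} reported three positive CAFs against the flat FLRW spacetime.
They added $\kappa\mathcal{G}^i$ with $\kappa<0$ to the evolution equation of $\bar{\Lambda}^i$, which lowers those CAFs but does not make all of them negative.
Their analysis is linear and treats the coefficients as constant in time, and perturbed FLRW spacetimes were left for later study.
In this paper, we obtain the following results.
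\begin{enumerate}
\item The three positive CAFs come from incorrect $\mathcal{G}^i$ terms in the CPEs.
With the correct CPEs, the cBSSN formulation has none.
Instead, every constant $\kappa<0$ creates an instability in the matter- and radiation-dominated universes.
\item Suppose that we also add $\sigma\alpha\mathcal{H}$ to the evolution equation of $K$.
Then the CAFs of $\mathcal{H}$, $\mathcal{M}_i$ and $\mathcal{G}^i$ have negative real parts for all $\kappa<0$ and all wave vectors if and only if $1/4\le\sigma\le1$.
For a suitable choice, the violations decay as $a^{-4}$, where $a$ is the scale factor.
With matter, no adjustment of the gravitational equations gives a larger exponent.
\item For $1/4<\sigma<1$, a constraint energy of every nonlinear solution on a closed manifold obeys a damping estimate.
The rate is set by the expansion and the lapse, up to an error proportional to $1/|\kappa|$.
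\item For a positive cosmological constant, in vacuum or with a fluid $P=w\rho$, $0<w\le1/3$, all small perturbations of the flat FLRW data evolve for infinite time, and their constraint violations decay exponentially.
\end{enumerate}
\par
Each of the two added terms is known separately.
Frittelli \cite{Frittelli} showed that adding the Hamiltonian constraint changes the type of the CPEs of the ADM formulation.
Both terms appear in the Minkowski analysis of \cite{Yoneda}, where the $\mathcal{H}$ term alone has no effect on the CAFs and some $\mathcal{G}^i$ adjustments give a positive CAF.
The $\mathcal{G}^i$ term was tested numerically in \cite{Kiuchi}.
Unlike the adjustments in \cite{Detweiler,Mertens}, the combination used here adds no diffusion and leaves the characteristic speeds unchanged in the gauge of section \ref{sec:global}.
Constraint damping with a large parameter has been proved in wave gauges on stationary black holes \cite{HintzVasy,Hintz}, whereas (iii) needs no background solution.
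Future stability with a positive cosmological constant is known for the Einstein equations through conformal and wave-gauge reductions \cite{Friedrich,Ringstrom,Speck,Oliynyk}.
Those theorems do not imply (iv), because a constraint-violating cBSSN solution does not solve those systems.
\par
Section \ref{sec:cBSSN} summarizes the cBSSN formulation.
In section \ref{sec:CAF}, we recall the CAF and derive the exact CPEs of the adjusted system.
Section \ref{sec:FLRW} gives the CAFs against the FLRW spacetime and the growing solutions.
The optimal decay is proved in section \ref{sec:adjusted}, and the nonlinear results in sections \ref{sec:nonlinear} and \ref{sec:global}.
All results concern the continuum equations; we report no simulations.
\par
We set $G$ and the speed of light to one and work in three spatial dimensions.
Greek indices are spacetime indices, Latin indices are spatial, and repeated indices are summed.

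\section{Review of cBSSN formulation}
\label{sec:cBSSN}
In this section, we fix the notation, which mostly follows \cite{Hoshino}.
Let $\alpha>0$ be the lapse, $\beta^i$ the shift, and $\partial_0=\partial_t-\mathcal{L}_\beta$.
We take a time-independent Riemannian reference metric $h_{ij}$, with connection $H^i{}_{jk}$ and covariant derivative $\mathcal{D}_i$.
The dynamical variables are $(W,\tilde{\gamma}_{ij},K,\tilde{A}_{ij},\bar{\Lambda}^i)$, and
\begin{eqnarray}
\gamma_{ij}=W^{-2}\tilde{\gamma}_{ij},\qquad
K_{ij}=W^{-2}\tilde{A}_{ij}+\frac13K\gamma_{ij}.
\end{eqnarray}
The covariant derivatives of $\gamma_{ij}$ and $\tilde{\gamma}_{ij}$ are $D_i$ and $\tilde{D}_i$.
We put $\Delta^i{}_{jk}=\tilde{\Gamma}^i{}_{jk}-H^i{}_{jk}$, $\Delta^i=\tilde{\gamma}^{jk}\Delta^i{}_{jk}$ and $\vartheta=\tilde{D}_k\beta^k$.
Indices of quantities with a tilde are moved with $\tilde{\gamma}_{ij}$, and other indices with $\gamma_{ij}$ unless stated otherwise.
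The matter satisfies $\nabla^\mu T_{\mu\nu}=0$.
Its energy density, momentum density and stress for the normal observer are $\rho_H$, $J_i$ and $S_{ij}$, and $S=S^i{}_i$.
\par
The algebraic constraints are $\mathcal{S}=\det\tilde{\gamma}/\det h-1$ and $\mathcal{A}=\tilde{\gamma}^{ij}\tilde{A}_{ij}$.
All systems below preserve $\mathcal{S}=\mathcal{A}=0$, and codes usually impose these conditions at each step.
We assume them throughout.
The remaining constraints, which we allow to be violated, are
\begin{eqnarray}
\mathcal{H}&=&\gamma^{ij}R_{ij}+\frac23K^2-\tilde{A}_{ij}\tilde{A}^{ij}-2\Lambda-16\pi\rho_H,\\
\mathcal{M}_i&=&D^jK_{ij}-D_iK-8\pi J_i,\\
\mathcal{G}^i&=&\bar{\Lambda}^i-\Delta^i.
\end{eqnarray}
Here, $R_{ij}$ is the Ricci tensor of $\gamma_{ij}$ with $\tilde{\gamma}_{k(i}\mathcal{D}_{j)}\Delta^k$ replaced by $\tilde{\gamma}_{k(i}\mathcal{D}_{j)}\bar{\Lambda}^k$.
Thus,
\begin{eqnarray}
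R_{ij}=\mathrm{Ric}(\gamma)_{ij}+Z_{(ij)},\qquad Z_i{}^j=W^2\mathcal{D}_i\mathcal{G}^j.
\label{eq:Ricci}
\end{eqnarray}
We also use
\begin{eqnarray}
Z=Z_i{}^i,\qquad V^i=W^2\mathcal{G}^i,\qquad \varrho=\frac12(\mathcal{H}-Z),
\end{eqnarray}
so that $2\varrho$ is the ADM Hamiltonian constraint.
\par
The evolution equations are
\begin{eqnarray}
\partial_0W&=&\frac13W(\alpha K-\vartheta),\label{eq:W}\\
\partial_0\tilde{\gamma}_{ij}&=&-2\alpha\tilde{A}_{ij}-\frac23\vartheta\tilde{\gamma}_{ij},\label{eq:g}\\
\partial_0K&=&\alpha\left(\frac13K^2+\tilde{A}_{ij}\tilde{A}^{ij}-\Lambda+4\pi(\rho_H+S)\right)-D^iD_i\alpha,\label{eq:K}\\
\partial_0\tilde{A}_{ij}&=&W^2(\alpha R_{ij}-8\pi\alpha S_{ij}-D_iD_j\alpha)^{\mathrm{TF}}\nonumber\\
&&+\alpha K\tilde{A}_{ij}-2\alpha\tilde{A}_{ik}\tilde{A}^k{}_j-\frac23\vartheta\tilde{A}_{ij},\label{eq:A}\\
\partial_0\bar{\Lambda}^i&=&\partial_0\Delta^i+2\alpha\tilde{\gamma}^{ij}\mathcal{M}_j,\label{eq:L}
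\end{eqnarray}
where TF means the trace-free part and $\partial_0\Delta^i$ is evaluated with (\ref{eq:g}).
For flat $h_{ij}$, (\ref{eq:L}) is the usual equation
\begin{eqnarray}
\partial_0\bar{\Lambda}^i&=&-2\tilde{A}^{ij}\partial_j\alpha-6\alpha\tilde{A}^{ij}\partial_j\ln W+2\alpha\Delta^i{}_{jk}\tilde{A}^{jk}-\frac43\alpha\tilde{\gamma}^{ij}\partial_jK\nonumber\\
&&-16\pi\alpha\tilde{\gamma}^{ij}J_j+\tilde{\gamma}^{jk}\mathcal{D}_j\mathcal{D}_k\beta^i+\frac13\tilde{\gamma}^{ij}\partial_j\vartheta+\frac23\vartheta\Delta^i.
\label{eq:Lflat}
\end{eqnarray}

\section{Review of CAF and CPEs of the adjusted system}
\label{sec:CAF}
In this section, we define the adjusted system and derive its CPEs.
The CPEs are the evolution equations that the constraints inherit from the dynamical variables.
Evaluating their coefficients on a background and replacing spatial derivatives by $\rmi\vec{k}$ gives $\partial_t\hat{C}^I=M^I{}_J\hat{C}^J$, where $\hat{C}^I$ are the Fourier amplitudes of the constraints.
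The CAFs are the eigenvalues of $M^I{}_J$.
Negative real parts suggest decay.
Since $M^I{}_J$ depends on time, they do not prove it, and we shall establish growth and decay separately.
\par
We consider the adjustments
\begin{eqnarray}
\partial_tK&=&\mbox{[original terms]}+\sigma\alpha\mathcal{H},\label{eq:adjK}\\
\partial_t\bar{\Lambda}^i&=&\mbox{[original terms]}+\kappa\mathcal{G}^i,\label{eq:adjL}
\end{eqnarray}
with constants $\sigma$ and $\kappa$, and write
\begin{eqnarray}
c=\frac{4\sigma-1}{3},\qquad m=-\kappa.
\end{eqnarray}
The system of \cite{Hoshino} has $\sigma=0$, that is, $c=-1/3$.
\par
We derive the CPEs from the Bianchi identity, as in \cite{Frittelli}.
First, (\ref{eq:W}) and (\ref{eq:g}) give $\partial_0\gamma_{ij}=-2\alpha K_{ij}$.
Hence, $K_{ij}$ is the extrinsic curvature in the metric $g_{\mu\nu}$ built from $(\alpha,\beta^i,\gamma_{ij})$.
The tensor
\begin{eqnarray}
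\mathcal{T}_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}-8\pi T_{\mu\nu}
\end{eqnarray}
is divergence-free.
By the Gauss--Codazzi equations, its energy density is $\varrho$ and its momentum density is $\mathcal{M}_i$.
\par
Next, $g_{\mu\nu}$ solves the Einstein equations with the source $8\pi T_{\mu\nu}+\mathcal{T}_{\mu\nu}$.
Therefore, (\ref{eq:K}) and (\ref{eq:A}) hold identically if we use this source and replace $R_{ij}$ by $\mathrm{Ric}(\gamma)_{ij}$.
Comparing these identities with (\ref{eq:adjK}) and (\ref{eq:A}), we find
\begin{eqnarray}
\frac12(\varrho+\gamma^{ij}\mathcal{T}_{ij})=\sigma(2\varrho+Z),\qquad
\mathcal{T}^{\mathrm{TF}}_{ij}=-Z^{\mathrm{TF}}_{(ij)}.
\end{eqnarray}
The stress is thus
\begin{eqnarray}
\mathcal{T}_{ij}=c\varrho\gamma_{ij}+\Pi_{ij},\qquad
\Pi_{ij}=\frac{1+c}{2}Z\gamma_{ij}-Z_{(ij)}.
\label{eq:stress}
\end{eqnarray}
\par
Finally, the normal and spatial projections of $\nabla^\mu\mathcal{T}_{\mu\nu}=0$ \cite{Gourgoulhon}, together with (\ref{eq:L}) and (\ref{eq:adjL}), give the exact CPEs
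\begin{eqnarray}
\partial_0\varrho&=&(1+c)\alpha K\varrho-\alpha D_i\mathcal{M}^i-2\mathcal{M}^iD_i\alpha+\alpha K^{ij}\Pi_{ij},\label{eq:CPH}\\
\partial_0\mathcal{M}_i&=&\alpha K\mathcal{M}_i-c\alpha D_i\varrho-(1+c)\varrho D_i\alpha-D^j(\alpha\Pi_{ij}),\label{eq:CPM}\\
\partial_0\mathcal{G}^i&=&2\alpha\tilde{\gamma}^{ij}\mathcal{M}_j-m\mathcal{G}^i.\label{eq:CPG}
\end{eqnarray}
These equations suggest a useful picture.
The violation behaves as a medium with the squared sound speed $c$ and an elastic stress $\Pi_{ij}$, and $m>0$ relaxes that stress.
For $\sigma=0$, the relaxed medium has an imaginary sound speed.
The purpose of (\ref{eq:adjK}) is to make this speed real.

\section{CAFs against the FLRW spacetime}
\label{sec:FLRW}
In this section, we linearize the CPEs about
\begin{eqnarray}
\rmd s^2=-\rmd t^2+a(t)^2h_{ij}\rmd x^i\rmd x^j,\qquad H=\dot{a}/a>0,
\end{eqnarray}
with flat $h_{ij}$.
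By covariance, we may take $h_{ij}=\delta_{ij}$.
We have $W=1/a$ and $K_{ij}=-H\gamma_{ij}$.
With $q=|\vec{k}|/a$ and $\mathcal{H}=2\varrho+Z$, (\ref{eq:CPH})--(\ref{eq:CPG}) become
\begin{eqnarray}
\partial_t\hat{\mathcal{H}}&=&-3(1+c)H\hat{\mathcal{H}}-ma^{-2}\rmi k_j\hat{\mathcal{G}}^j,\label{eq:FH}\\
\partial_t\hat{\mathcal{M}}_i&=&-3H\hat{\mathcal{M}}_i-\frac{c}{2}\rmi k_i\hat{\mathcal{H}}-\frac12q^2\delta_{ij}\hat{\mathcal{G}}^j,\label{eq:FM}\\
\partial_t\hat{\mathcal{G}}^i&=&2\delta^{ij}\hat{\mathcal{M}}_j-m\hat{\mathcal{G}}^i.\label{eq:FG}
\end{eqnarray}
For $a=1$ and $m=0$, these agree with equations (3.13)--(3.15) of \cite{Yoneda}, where $\kappa_{K2}=1-\sigma$.
\par
They differ from the CPEs in the arXiv versions of \cite{Urakawa,Hoshino}.
In particular, the coefficient of the Laplacian of $\mathcal{G}^i$ in $\partial_t\mathcal{M}_i$ is $-\alpha W^2$ there and $+\alpha W^2/2$ here.
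This coefficient can be checked directly.
Take the Minkowski data with $\alpha=1$ and $\beta^i=0$, and change only $\bar{\Lambda}^2=\psi(x^1)$.
Then $\mathcal{G}^2=\psi$, and (\ref{eq:A}) gives $\partial_t\tilde{A}_{12}=\psi'/2$ at the initial time.
Hence, $\partial_t\mathcal{M}_2=+\psi''/2$.
\par
Splitting $\hat{\mathcal{M}}_i$ and $\hat{\mathcal{G}}^i$ into transverse and longitudinal parts, we obtain the characteristic equation $X(\lambda)^2Y(\lambda)=0$, where
\begin{eqnarray}
X(\lambda)&=&(\lambda+3H)(\lambda+m)+q^2,\\
Y(\lambda)&=&(\lambda+\eta)X(\lambda)+cmq^2,\qquad\eta=3(1+c)H.
\end{eqnarray}
If $\mathcal{S}$ and $\mathcal{A}$ are retained, they satisfy the closed equations $\partial_t\hat{\mathcal{S}}=-2\hat{\mathcal{A}}$ and $\partial_t\hat{\mathcal{A}}=-3H\hat{\mathcal{A}}$, and only add the CAFs $0$ and $-3H$.
For the original formulation, $\sigma=m=0$, the seven roots are those of $(\lambda+2H)(\lambda^2+3H\lambda+q^2)^3$.
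Therefore, no CAF has a positive real part.
\par
Now let $m>0$.
The roots of $X$ have negative real parts.
At $q=0$, $Y$ has the root $-\eta$, so stability requires $\eta>0$, which we assume.
Writing $Y=\lambda^3+y_2\lambda^2+y_1\lambda+y_0$, we have $y_2=\eta+3H+m>0$ and
\begin{eqnarray}
y_0&=&3\eta Hm+(\eta+cm)q^2,\\
y_1y_2-y_0&=&(\eta+3H)(\eta+m)(3H+m)+\{3H+(1-c)m\}q^2.
\end{eqnarray}
By the Routh--Hurwitz criterion, all roots have negative real parts exactly when both expressions are positive.
This holds for every $\vec{k}$ if and only if
\begin{eqnarray}
3(1+c)H+cm\ge0\quad\mbox{and}\quad 3H+(1-c)m\ge0.
\label{eq:RH}
\end{eqnarray}
Thus, \emph{the seven CAFs have negative real parts for all $\vec{k}$ and all $\kappa<0$ if and only if $0\le c\le1$, that is, $1/4\le\sigma\le1$.}
This is an instance of the subcharacteristic condition for relaxation systems \cite{Liu}.
For $\sigma=0$, (\ref{eq:RH}) reduces to $m\le6H$.
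If $m>6H$, then $y_0<0$ for $q^2>18H^2m/(m-6H)$, and there is a positive CAF.
\par
Next, we show that this instability occurs in the time-dependent equations.
Let $\sigma=0$, $m>0$, $\vec{k}\ne0$ and $a\propto t^p$ with $0<p<1$.
We define
\begin{eqnarray}
x=a^2\hat{\varrho},\qquad
y=-\frac{\sqrt3\,a}{|\vec{k}|}\,\rmi\delta^{ij}k_i\hat{\mathcal{M}}_j,\qquad
z=a^2\hat{Z},\qquad\omega=\frac{q}{\sqrt3}.
\end{eqnarray}
The longitudinal equations are
\begin{eqnarray}
\dot{x}=\omega y,\qquad\dot{y}=-2Hy+\omega(x+2z),\qquad\dot{z}=-mz-2\omega y.
\end{eqnarray}
We consider real solutions.
Arbitrary values of $(x,y,z)$ at one time are produced by perturbing $W$, $\tilde{A}_{ij}$ and $\bar{\Lambda}^i$.
The quantity $Q=2xy-z^2$ satisfies
\begin{eqnarray}
\dot{Q}&=&2\omega(x^2+y^2)-4Hxy+4\omega z(x+y)+2mz^2\nonumber\\
&\ge&2\nu(x^2+y^2),\qquad\nu=\omega-H-2\omega^2/m,
\end{eqnarray}
where we completed the square in $z$.
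Since $\omega\propto t^{-p}$ and $H=p/t$, we have $\nu/\omega\to1$.
Choose $t_1$ such that $\nu>0$ for $t\ge t_1$, and take any solution with $Q(t_1)>0$.
From $x^2+y^2\ge Q$, we obtain
\begin{eqnarray}
x^2+y^2\ge Q\ge Q(t_1)\exp\left(2\int_{t_1}^t\nu\,\rmd t'\right).
\end{eqnarray}
On the other hand,
\begin{eqnarray}
\partial_t(x^2+y^2+z^2)=4\omega xy-4Hy^2-2mz^2\le2\omega(x^2+y^2+z^2).
\end{eqnarray}
Therefore,
\begin{eqnarray}
\ln\sqrt{x^2+y^2}=(1+o(1))\frac{|\vec{k}|}{\sqrt3}\int_{t_1}^t\frac{\rmd t'}{a(t')}\qquad(t\to\infty).
\label{eq:growth}
\end{eqnarray}
The integral grows as $t^{1/3}$ in the matter-dominated universe and as $t^{1/2}$ in the radiation-dominated universe.
In conclusion, \emph{for $\sigma=0$, every constant $\kappa<0$ and every $\vec{k}\ne0$, there are violations that grow faster than any power of $t$.}
\par
This does not conflict with the simulations in \cite{Hoshino}, which use $m=0.1$ and end at $t=100$.
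There, $m>6H$ holds only for $t>40$ (matter) or $t>30$ (radiation).
Moreover, a positive root of $Y$ is smaller than $m/3-2H$, because $X(\lambda)>q^2$ for $\lambda>0$.
Those runs cover only the onset of the instability.

\section{Adjusted system for the FLRW spacetime}
\label{sec:adjusted}
We propose to use (\ref{eq:adjK}) and (\ref{eq:adjL}) with
\begin{eqnarray}
\sigma=\frac58,\qquad\kappa\le-6\sup_{t\ge t_0}H(t).
\label{eq:choice}
\end{eqnarray}
If the energy density and the pressure satisfy $\rho+P\ge0$, then $H$ does not increase and $\kappa=-6H(t_0)$ suffices.
On a periodic domain, we measure the constraint error by
\begin{eqnarray}
C(t)^2=\int\left(\mathcal{H}^2+\mathcal{M}_i\mathcal{M}^i+Z_{ij}Z^{ij}+m^2V_iV^i\right)\rmd^3x.
\label{eq:norm}
\end{eqnarray}
Our goal is to show that, \emph{for any expanding $a(t)$ and the parameters (\ref{eq:choice}), every solution of the linearized CPEs satisfies}
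\begin{eqnarray}
C(t)\le N\left(\frac{a(t_0)}{a(t)}\right)^4C(t_0),
\label{eq:decay}
\end{eqnarray}
\emph{where $N$ is a numerical constant.}
\par
First, we consider the longitudinal part for $\vec{k}\ne0$.
With $c=1/2$ and $\chi=\rmi\delta^{ij}k_i\hat{\mathcal{M}}_j/(a|\vec{k}|)$, we have
\begin{eqnarray}
\partial_t\hat{\varrho}&=&-\frac92H\hat{\varrho}-\frac54H\hat{Z}-q\chi,\\
\partial_t\chi&=&-4H\chi+\frac12q\hat{\varrho}-\frac14q\hat{Z},\\
\partial_t\hat{Z}&=&-(2H+m)\hat{Z}+2q\chi.
\end{eqnarray}
For $e_L=|\hat{\varrho}|^2/2+|\chi|^2+|\hat{Z}|^2/8$, the terms with $q$ cancel and
\begin{eqnarray}
\dot{e}_L+8He_L=-\frac{H}{2}|\hat{\varrho}|^2-\frac{5H}{4}\mathrm{Re}(\hat{\varrho}^*\hat{Z})-\frac{m-2H}{4}|\hat{Z}|^2\le0.
\end{eqnarray}
The inequality holds because $(m-2H)/4\ge H$ and $(5/4)^2<2$.
\par
Next, for the transverse parts, we put $e_T=a^{-2}(|\hat{\mathcal{M}}_T|^2+q^2|\hat{\mathcal{G}}_T|^2/4)$, where the norms of the amplitudes are Euclidean.
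Then
\begin{eqnarray}
\dot{e}_T+8He_T=-\frac{m-2H}{2a^2}q^2|\hat{\mathcal{G}}_T|^2\le0.
\end{eqnarray}
Thus, $a^8(e_L+e_T)$ does not increase.
For $\vec{k}=0$, we have $\hat{Z}_{ij}=0$, $\hat{\mathcal{H}}\propto a^{-9/2}$ and $\hat{\mathcal{M}}_i\propto a^{-3}$.
These facts bound the first three terms of (\ref{eq:norm}) mode by mode.
\par
Finally, (\ref{eq:FG}) and $m-3H\ge m/2$ give
\begin{eqnarray}
\partial_t(a^3|\hat{\mathcal{G}}|)\le2a^3|\hat{\mathcal{M}}|-\frac{m}{2}a^3|\hat{\mathcal{G}}|.
\end{eqnarray}
Hence, $ma^3|\hat{\mathcal{G}}|$ never exceeds the larger of its initial value and $4\sup_ta^3|\hat{\mathcal{M}}|$, which we have already bounded.
Since $V_iV^i=a^{-2}\delta_{ij}\mathcal{G}^i\mathcal{G}^j$, summing over $\vec{k}$ proves (\ref{eq:decay}).
\par
The exponent 4 cannot be improved when $\rho+P\ne0$.
At linear order, $\mathcal{M}_i+8\pi J_i$ is a spatial divergence, so the mean of $\mathcal{M}_i$ equals that of $-8\pi J_i$.
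The latter can be chosen to be nonzero, and the momentum equation of the matter makes it proportional to $a^{-3}$.
Then $C(t)$ is bounded below by a positive multiple of $a^{-4}$.
This argument applies to every adjustment of (\ref{eq:W})--(\ref{eq:L}) that leaves the matter equations unchanged.
\par
For comparison, (\ref{eq:FH}) gives $\hat{\mathcal{H}}\propto a^{-2}$ for the original formulation.
The relative error $C/\rho_H$ then grows at least as $a$ in the matter-dominated universe and as $a^2$ in the radiation-dominated universe.
With (\ref{eq:choice}), it is $O(a^{-1})$ in the former and bounded in the latter.

\section{Nonlinear results: inhomogeneous spacetimes}
\label{sec:nonlinear}
In this section, we drop the linearization and the FLRW background.
We consider any smooth solution of the adjusted system on a compact manifold $\Sigma$ without boundary, with any lapse, shift, matter and reference metric.
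We assume $1/4<\sigma<1$, that is, $0<c<1$, and allow $m>0$ to depend on time.
\par
We fix a length $\ell>0$ and put $r=2+1/c$ and $\Xi_{ij}=Z_{ij}-cZ_{ji}$.
The constraint energy is $E=E_1+E_2$, where $E_A=\int_\Sigma\alpha^re_A\sqrt{\gamma}\,\rmd^3x$ and
\begin{eqnarray}
e_1=c\varrho^2+\mathcal{M}_i\mathcal{M}^i,\qquad
e_2=\frac14\Xi^{ij}Z_{ij}+\ell^{-2}V_iV^i.
\end{eqnarray}
Since $\Xi^{ij}Z_{ij}\ge(1-c)Z^{ij}Z_{ij}$, the energy controls $\mathcal{H}$, $\mathcal{M}_i$ and $\mathcal{G}^i$.
Let $K_{\max}$ be the largest eigenvalue of $K^i{}_j$, and define
\begin{eqnarray}
\mu(t)&=&-\sup_\Sigma\left\{\alpha K+2\alpha\max(cK,K_{\max})+r\partial_0\ln\alpha\right\},\\
B(t)&=&\sup_\Sigma\Big\{\alpha|K_{ij}|+|D\alpha|+|\partial_0\ln\alpha|+|\vartheta|+\alpha|D\ln W|\nonumber\\
&&\qquad+\alpha|\Delta^i{}_{jk}|+\alpha/\ell+\ell\alpha|\mathrm{Ric}(h)|+\ell|\mathcal{L}_\beta H^i{}_{jk}|\Big\},
\end{eqnarray}
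where the tensor norms are taken with $\gamma_{ij}$.
We show that \emph{every solution satisfies}
\begin{eqnarray}
\frac{\rmd E}{\rmd t}\le-\left(\mu-N_c\frac{B^2}{m}\right)E,
\label{eq:energy}
\end{eqnarray}
\emph{where $N_c$ depends only on $c$.}
Below, $e=e_1+e_2$, and the constants in $O(\cdot)$ depend only on $c$.
\par
First, we write equations for $V^i$ and $Z_i{}^j$.
We use (\ref{eq:W}), (\ref{eq:CPG}) and the identity $[\mathcal{L}_\beta,\mathcal{D}_i]\mathcal{G}^j=(\mathcal{L}_\beta H^j{}_{ik})\mathcal{G}^k$.
The difference of the connections $D$ and $\mathcal{D}$ is $O(|\Delta^i{}_{jk}|+|D\ln W|)$.
Therefore,
\begin{eqnarray}
\ell^{-1}\partial_0V^i&=&-m\ell^{-1}V^i+O(B\sqrt{e}),\\
\partial_0Z_i{}^j&=&-mZ_i{}^j+2\alpha D_i\mathcal{M}^j+O(B\sqrt{e}).
\end{eqnarray}
Together with $\partial_0\gamma_{ij}=-2\alpha K_{ij}$, these give
\begin{eqnarray}
\partial_0e_2=-2me_2+\alpha\Xi^{ji}D_j\mathcal{M}_i+O(B\sqrt{ee_2}).
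\label{eq:e2}
\end{eqnarray}
\par
Next, the Ricci identity $\mathcal{D}_j\mathcal{D}_i\mathcal{G}^j=\mathcal{D}_i\mathcal{D}_j\mathcal{G}^j+\mathrm{Ric}(h)_{ij}\mathcal{G}^j$ implies
$\alpha D_iZ=\alpha D^jZ_{ij}+O(B\sqrt{e_2})$.
From (\ref{eq:stress}), we obtain
\begin{eqnarray}
-D^j(\alpha\Pi_{ij})=\frac12\alpha D^j\Xi_{ji}+O(B\sqrt{e_2}).
\end{eqnarray}
Equations (\ref{eq:CPH}) and (\ref{eq:CPM}) now give
\begin{eqnarray}
\partial_0e_1&=&2c(1+c)\alpha K\varrho^2+2\alpha(K\gamma^{ij}+K^{ij})\mathcal{M}_i\mathcal{M}_j\nonumber\\
&&-2c\alpha D_i(\varrho\mathcal{M}^i)-(2+6c)\varrho\mathcal{M}^iD_i\alpha\nonumber\\
&&+\alpha\mathcal{M}^iD^j\Xi_{ji}+O(B\sqrt{ee_2}).
\label{eq:e1}
\end{eqnarray}
We chose $r$ so that $2+6c=2c(r+1)$.
Hence, $\alpha^r$ times the second line is exactly the divergence $-2cD_i(\alpha^{r+1}\varrho\mathcal{M}^i)$.
The terms with $\Xi$ in (\ref{eq:e2}) and (\ref{eq:e1}), multiplied by $\alpha^r$, add up to
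$D_j(\alpha^{r+1}\Xi^{ji}\mathcal{M}_i)+O(\alpha^rB\sqrt{ee_2})$.
Thus, every error term contains the factor $\sqrt{e_2}$, on which $m$ acts.
\par
Finally, we integrate using
\begin{eqnarray}
\frac{\rmd}{\rmd t}\int_\Sigma\alpha^re\sqrt{\gamma}\,\rmd^3x
=\int_\Sigma\alpha^r\{\partial_0e+(r\partial_0\ln\alpha-\alpha K)e\}\sqrt{\gamma}\,\rmd^3x.
\end{eqnarray}
The divergences drop out, and the terms quadratic in $(\varrho,\mathcal{M}_i)$ contribute at most $-\mu E_1$.
Since $\mu=O(B)$ and $E_2\le\sqrt{EE_2}$, the Cauchy--Schwarz inequality gives
\begin{eqnarray}
\frac{\rmd E}{\rmd t}\le-\mu E-2mE_2+N'_cB\sqrt{EE_2}
\end{eqnarray}
for some $N'_c$.
The last term is at most $2mE_2+(N'_cB)^2E/(8m)$, which proves (\ref{eq:energy}).
\par
Neither the inhomogeneity nor the violation has to be small.
On any interval where $\mu>0$ and $m\ge2N_cB^2/\mu$, the energy decays at least at the rate $\mu/2$.
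For example, let $\alpha=1$, $K<0$ and $c\ge1/3$, and let $H_1\le H_2\le H_3$ be the eigenvalues of $-K^i{}_j$.
Then $\mu=\inf_\Sigma(3H_1+H_2+H_3)$, so even a slow contraction in one direction is allowed.
For an FLRW spacetime of any spatial curvature, $\mu=5H$.
As $\sqrt{\gamma}\propto a^3$, this corresponds to the exponent 4 in (\ref{eq:decay}).
\par
The estimate (\ref{eq:energy}) is a priori: $\mu$ and $B$ belong to the solution itself.
In the next section, we control them from the initial data.

\section{Nonlinear results: vacuum-dominated universe}
\label{sec:global}
In this section, we take $\Sigma=T^3$, $h_{ij}=\delta_{ij}$ and $\Lambda=3H_*^2$ with $H_*>0$.
The matter is either absent or a perfect fluid with $P=w\rho$ and $0<w\le1/3$.
We fix an expanding flat FLRW solution with density $\rho_b(t)$ and $K_b=-\sqrt{3\Lambda+24\pi\rho_b}$.
The gauge is the Bona--Mass\'o slicing \cite{Bona} relative to this background,
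\begin{eqnarray}
\partial_t\alpha=-\alpha^2f(\alpha)(K-K_b),\qquad\beta^i=0,
\label{eq:gauge}
\end{eqnarray}
with any smooth $f>0$.
This includes the harmonic and $1+\log$ slicings.
We assume that the constants $\sigma$ and $\kappa$ satisfy
\begin{eqnarray}
\sigma>-\frac12,\qquad\kappa<H_*.
\label{eq:range}
\end{eqnarray}
This range contains the original formulation, the system of \cite{Hoshino} and (\ref{eq:choice}).
The growth (\ref{eq:growth}) was derived for decelerating universes, whereas $\int^\infty\rmd t/a$ is finite here.
\par
We prove the following statement.
\emph{There are an integer $s$ and $\delta>0$ such that all smooth data with $\mathcal{S}=\mathcal{A}=0$ that are sufficiently close to the FLRW data in the Sobolev space $H^{s+1}$ give a solution for all $t\ge t_0$.
No condition is imposed on $\mathcal{H}$, $\mathcal{M}_i$ or $\mathcal{G}^i$.
The fields $\alpha$ and $\tilde{\gamma}_{ij}$ stay close to $1$ and $\delta_{ij}$ and converge in $C^1$.
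The fields $K+3H_*$, $\tilde{A}_{ij}$, $\mathcal{H}$, $W\mathcal{M}_i$ and $W\mathcal{G}^i$ are $O(\rme^{-\delta t})$ uniformly on $\Sigma$.}
\par
In \ref{app:first}, we write the equations as an autonomous first-order system
\begin{eqnarray}
\partial_tU=W\mathsf{A}^i(U)\partial_iU+F(U),\qquad U=(U_1,U_2),
\label{eq:first}
\end{eqnarray}
where $W$ is a component of $U_2$.
The FLRW solution tends to $U=0$, and the coefficients are smooth near its orbit and near $U=0$.
We verify three properties there:
\begin{itemize}
\item[(a)] $\mathsf{A}^i(U)\xi_i$ has a positive definite symmetrizer that is smooth in $U$ and $\xi\ne0$;
\item[(b)] $F(U_1,0)=0$;
\item[(c)] all eigenvalues of $\mathsf{J}=(\partial F_2/\partial U_2)(0)$ are negative.
\end{itemize}
\par
We use two standard consequences of (a); see chapter 5 of \cite{Taylor} and chapter 7 of \cite{Metivier}.
One is that (\ref{eq:first}) is locally well posed in $H^s$ for $s>5/2$, and a solution continues as long as it is bounded in $C^1$ and stays in a compact subset of the domain of the coefficients.
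The other concerns the linear equation $\partial_t\Phi=W\mathsf{A}^i(U)\partial_i\Phi+\Theta$.
If $U$ stays in such a compact set and is Lipschitz in space and time, then
\begin{eqnarray}
\|\Phi(t)\|_{L^2}\le N_0\rme^{N_0t}\|\Phi(0)\|_{L^2}+N_0\int_0^t\rme^{N_0(t-t')}\|\Theta(t')\|_{L^2}\rmd t',
\label{eq:L2}
\end{eqnarray}
where $N_0$ depends only on the compact set and the Lipschitz bound.
Our argument lets a high norm grow at a rate independent of its order and then interpolates with a low norm.
This idea was used for big bang singularities in \cite{Rodnianski}.
\par
Given $s$ and $0<\varepsilon<1$, the FLRW solution has $\|U\|_{H^s}<\varepsilon/2$ at some late time.
By continuous dependence, nearby solutions reach this time with $\|U\|_{H^s}<\varepsilon$.
We call this time $t=0$.
We work on a maximal interval on which $\|U\|_{C^1}\le\varepsilon_1$, and choose $s$, $\varepsilon_1$ and $\varepsilon$ in this order.
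By (\ref{eq:first}), $\partial_tU$ is also bounded there, so one value of $N_0$ serves for all small $\varepsilon_1$.
Below, $N$ denotes constants independent of $t$, $\varepsilon_1$ and $\varepsilon$.
\par
First, we bound the high norm.
We apply (\ref{eq:L2}) to $\Phi=\partial^IU$ for all multi-indices with $|I|\le s$.
The sources are
\begin{eqnarray}
\Theta_I=F'(0)\partial^IU+\partial^I\{F(U)-F'(0)U\}+[\partial^I,W\mathsf{A}^i]\partial_iU.
\end{eqnarray}
By the Moser inequalities,
\begin{eqnarray}
\Big(\sum_I\|\Theta_I\|_{L^2}^2\Big)^{1/2}\le(|F'(0)|+N_s\|U\|_{C^1})\|U\|_{H^s}.
\end{eqnarray}
If $N_s\varepsilon_1\le1$, the Minkowski and Gronwall inequalities give
\begin{eqnarray}
\|U\|_{H^s}\le N_0\varepsilon\rme^{N_1t},\qquad N_1=N_0(2+|F'(0)|).
\end{eqnarray}
The rate $N_1$ does not depend on $s$, so we can fix $s\ge\max(4,16N_1/H_*)$.
Sobolev embedding and interpolation then give
\begin{eqnarray}
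\|U\|_{C^2}\le N\|U\|_{H^4}\le N\|U\|_{L^2}^{1-4/s}\|U\|_{H^s}^{4/s}\le N\rme^{H_*t/4}.
\end{eqnarray}
\par
Next, we bound the term with spatial derivatives.
For small $\varepsilon_1$, we have $\alpha K/3\le-3H_*/4$, and $\partial_i(\alpha K)$ is bounded.
Integrating $\partial_tW=\alpha KW/3$ gives $\|W\|_{C^1}\le N\varepsilon\rme^{-H_*t/2}$.
Therefore,
\begin{eqnarray}
\|W\mathsf{A}^i(U)\partial_iU\|_{C^1}\le N\varepsilon\rme^{-H_*t/4}.
\label{eq:grad}
\end{eqnarray}
\par
Finally, we bound the low norm.
By (c), $|\rme^{\mathsf{J}t}|\le N\rme^{-2\delta t}$ for some $0<\delta<H_*/8$.
By (b), $\|F\|_{C^1}\le N\|U_2\|_{C^1}$ and $\|F_2-\mathsf{J}U_2\|_{C^1}\le N\varepsilon_1\|U_2\|_{C^1}$.
Duhamel's formula and (\ref{eq:grad}) give
\begin{eqnarray}
\|U_2(t)\|_{C^1}\le N\varepsilon\rme^{-2\delta t}+N\varepsilon_1\int_0^t\rme^{-2\delta(t-t')}\|U_2(t')\|_{C^1}\rmd t'.
\end{eqnarray}
Taking $N\varepsilon_1\le\delta$, we obtain from Gronwall's inequality and (\ref{eq:first})
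\begin{eqnarray}
\|U_2\|_{C^1}+\|\partial_tU_1\|_{C^1}\le N\varepsilon\rme^{-\delta t}.
\label{eq:low}
\end{eqnarray}
Hence, $\|U\|_{C^1}\le N\varepsilon<\varepsilon_1/2$ for small $\varepsilon$.
The interval is therefore $[0,\infty)$, and $U_1$ converges in $C^1$.
Each of $\mathcal{H}$, $W\mathcal{M}_i$ and $W\mathcal{G}^i$ is bounded by $N(W|\partial U|+|U_2|)$, so the statement is proved.
\par
The range (\ref{eq:range}) is sharp apart from its endpoints.
At $\vec{k}=0$, (\ref{eq:FH})--(\ref{eq:FG}) have the solutions $\hat{\mathcal{H}}\propto a^{-2-4\sigma}$ and $W\hat{\mathcal{G}}^i\propto\rme^{\kappa t}/a$.
These grow exponentially if $\sigma<-1/2$ and $\kappa>H_*$, respectively.
\par
For $\sigma=5/8$ and $m>0$, we also obtain the decay rate from (\ref{eq:energy}) with $\ell=1/H_*$.
By (\ref{eq:low}), for small $\varepsilon$ and $t\ge0$,
\begin{eqnarray}
\mu\ge5H_*-N\varepsilon,\qquad B\le3H_*,\qquad\partial_t\ln\sqrt{\gamma}\ge3H_*-N\varepsilon.
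\end{eqnarray}
The preceding finite time interval changes $E$ by at most a bounded factor.
Therefore, with $N_{1/2}$ denoting $N_c$ at $c=1/2$,
\begin{eqnarray}
C(t)\le\mbox{const}\cdot C(t_0)\exp\left\{-\left(4H_*-\frac{9N_{1/2}H_*^2}{2m}-N\varepsilon\right)t\right\}.
\end{eqnarray}
In conclusion, by taking $|\kappa|/H_*$ large and then the perturbation small, the nonlinear decay exponent comes arbitrarily close to the value 4 in (\ref{eq:decay}).

\section{Summary}
We derived the exact CPEs of the cBSSN formulation with two adjustments.
Against the flat FLRW spacetime, the original formulation has no positive CAF, but its Hamiltonian constraint decays only as $a^{-2}$.
The term $\kappa\mathcal{G}^i$ alone produces a positive CAF when $\kappa<-6H$.
For any constant $\kappa<0$, it eventually destabilizes the matter- and radiation-dominated universes.
\par
Adding $\sigma\alpha\mathcal{H}$ to the equation of $K$ makes the CAFs stable for all $\kappa<0$ exactly when $1/4\le\sigma\le1$.
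With $\sigma=5/8$ and $\kappa\le-6\sup H$, the linear violations decay as $a^{-4}$, which is optimal in the presence of matter.
For the nonlinear equations, we proved the estimate (\ref{eq:energy}) for arbitrary solutions on closed manifolds.
We also proved global stability under constraint-violating perturbations for $\Lambda>0$.
\par
The decay results assume the two algebraic constraints and the absence of boundaries.
Sections \ref{sec:FLRW}--\ref{sec:nonlinear} include dust and $\Lambda=0$, but the global result of section \ref{sec:global} includes neither.
An extension of that result to dust, and numerical tests of (\ref{eq:choice}) in inhomogeneous simulations, remain to be done.

\appendix
\section{First-order form and hyperbolicity}
\label{app:first}
We construct (\ref{eq:first}) and verify (a)--(c).
In this appendix, all indices are moved with $\tilde{\gamma}_{ij}$.
We introduce
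\begin{eqnarray}
L_i=W\partial_i\ln\alpha,\quad\Psi_i=\partial_iW,\quad d_{kij}=W\partial_k\tilde{\gamma}_{ij},\quad\Gamma^i=W\bar{\Lambda}^i.
\label{eq:vars}
\end{eqnarray}
The $33$ components of $\tilde{\gamma}_{ij}$, $\tilde{A}_{ij}$ and $d_{kij}$ are eliminated by $\det\tilde{\gamma}=1$, $\tilde{\gamma}^{ij}\tilde{A}_{ij}=0$ and $\tilde{\gamma}^{ij}d_{kij}=0$.
For a fluid with four-velocity $u_\mu$, we put
\begin{eqnarray}
\rho_W=\rho_b(aW)^{3(1+w)},\qquad\rho=\rho_W\rme^{(1+w)\zeta},\qquad v_i=Wu_i.
\end{eqnarray}
We treat $\rho_W$ and $\rho_b$ as unknowns that satisfy $\partial_t\rho_W=(1+w)\alpha K\rho_W$ and $\partial_t\rho_b=(1+w)K_b\rho_b$.
The two groups of variables are
\begin{eqnarray}
U_1&=&(\ln\alpha,\ \tilde{\gamma}_{ij}-\delta_{ij},\ \zeta),\\
U_2&=&(W,\ \rho_W,\ \rho_b,\ L_i,\ d_{kij},\ \Psi_i,\ \Gamma^i,\ \tilde{A}_{ij},\ K+3H_*,\ v_i).\label{eq:U2}
\end{eqnarray}
For $w=1/3$, we move $v_i$ to $U_1$.
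In vacuum, the fluid variables are omitted.
\par
Differentiating (\ref{eq:gauge}), (\ref{eq:W}) and (\ref{eq:g}), we obtain
\begin{eqnarray}
\partial_tL_i&=&-\alpha fW\partial_iK+\frac13\alpha KL_i-\alpha(\alpha f)'(K-K_b)L_i,\label{eq:aL}\\
\partial_t\Psi_i&=&\frac13\alpha W\partial_iK+\frac13\alpha K(\Psi_i+L_i),\\
\partial_td_{kij}&=&-2\alpha W\partial_k\tilde{A}_{ij}+\frac13\alpha Kd_{kij}-2\alpha L_k\tilde{A}_{ij}.
\end{eqnarray}
The differences of the two sides of the first three definitions in (\ref{eq:vars}) then satisfy homogeneous linear ordinary differential equations.
They remain zero, so the first-order system is equivalent to the original one for our data.
\par
Up to terms quadratic in $(d,\Psi)$ and the product $\Psi\Gamma$, the tensor $W^2R_{ij}$ equals
\begin{eqnarray}
W\left(-\frac12\partial^kd_{kij}+\tilde{\gamma}_{k(i}\partial_{j)}\Gamma^k+\partial_{(i}\Psi_{j)}+\tilde{\gamma}_{ij}\partial^k\Psi_k\right).
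\end{eqnarray}
The trace of the first term is quadratic in $d$.
The sources $\rho_H$, $WJ_i$ and $W^2S_{ij}$ are $\rho_W$ times smooth functions of $(\tilde{\gamma}_{ij},\zeta,v_i)$.
Therefore, the remaining gravitational equations are
\begin{eqnarray}
\partial_t\Gamma^i&=&-\frac43\alpha W\partial^iK+\left(\frac13\alpha K+\kappa\right)\Gamma^i-\kappa d_j{}^{ij}+\cdots,\\
\partial_tK&=&\alpha W(-\partial^iL_i+\sigma\partial_i\Gamma^i+4\sigma\partial^i\Psi_i)\nonumber\\
&&+(1+2\sigma)\alpha\left(\frac13K^2-\Lambda\right)+\cdots,\\
\partial_t\tilde{A}_{ij}&=&\alpha W\left\{-\frac12\partial^kd_{kij}+\partial_{(i}(\Gamma+\Psi-L)_{j)}\right\}^{\mathrm{TF}}+\alpha K\tilde{A}_{ij}+\cdots.\label{eq:aA}
\end{eqnarray}
The dots stand for smooth terms without derivatives that are either quadratic in $(L,\Psi,d,\Gamma,\tilde{A})$ or proportional to $\rho_W$.
\par
The Euler equations are equivalent to $\nabla_\mu(\rho^{1/(1+w)}u^\mu)=0$ and $u^\mu\partial_{[\mu}(\rho^{w/(1+w)}u_{\nu]})=0$.
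With $\Upsilon=(1+v_iv^i)^{1/2}$ and $p_i=W^{3w-1}\rme^{w\zeta}v_i$, they read
\begin{eqnarray}
\partial_t(\rme^\zeta\Upsilon)&=&-\partial_i(\alpha W\rme^\zeta v^i),\label{eq:fluid1}\\
\partial_tp_i&=&-\partial_i(\alpha\Upsilon W^{3w}\rme^{w\zeta})-\alpha W\Upsilon^{-1}v^j(\partial_jp_i-\partial_ip_j).\label{eq:fluid2}
\end{eqnarray}
After multiplication by $W^{1-3w}$, the left side of (\ref{eq:fluid2}) becomes
\begin{eqnarray}
\partial_t(\rme^{w\zeta}v_i)-\frac{1-3w}{3}\alpha K\rme^{w\zeta}v_i.
\end{eqnarray}
Both right sides are then linear in $(W\partial\zeta,W\partial v,L,\Psi,d)$, with coefficients smooth in $(\alpha,\tilde{\gamma}_{ij},\zeta,v_i)$.
For small $v_i$, we can solve for $\partial_t\zeta$ and $\partial_tv_i$, using $\partial_t\tilde{\gamma}^{ij}=2\alpha\tilde{A}^{ij}$.
This gives the form (\ref{eq:first}).
\par
All terms without derivatives vanish at $U_2=0$, which proves (b).
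In the order (\ref{eq:U2}), $\mathsf{J}$ is lower triangular.
Its diagonal entries are $-H_*$ for $W$, $L_i$, $d_{kij}$ and $\Psi_i$; $-3(1+w)H_*$ for $\rho_W$ and $\rho_b$; $\kappa-H_*$ for $\Gamma^i$; $-3H_*$ for $\tilde{A}_{ij}$; $-(2+4\sigma)H_*$ for $K$; and $-(1-3w)H_*$ for $v_i$ when $w<1/3$.
By (\ref{eq:range}), this proves (c).
\par
It remains to prove (a); for the unadjusted BSSN equations, strong hyperbolicity is known \cite{Beyer}.
The principal symbol is block diagonal.
It consists of a zero block, a fluid block and a gravitational block.
The fluid block is that of the relativistic Euler equations, which is smoothly symmetrizable for the present range of $w$ \cite{Oliynyk}.
\par
For the gravitational block, let $\tilde{\gamma}^{ij}\xi_i\xi_j=1$, $\mathsf{x}=(K,\tilde{A})$ and $\mathsf{y}=(L,\Psi,d,\Gamma)$.
By (\ref{eq:aL})--(\ref{eq:aA}), the symbol is $\alpha W$ times the map $(\mathsf{x},\mathsf{y})\mapsto(\mathsf{C}\mathsf{y},\mathsf{B}\mathsf{x})$, where
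\begin{eqnarray}
\mathsf{B}\mathsf{x}&=&\left(-f\xi_iK,\ \frac13\xi_iK,\ -2\xi_k\tilde{A}_{ij},\ -\frac43\xi^iK\right),\\
\mathsf{C}\mathsf{y}&=&\left(\xi^i(\sigma\Gamma+4\sigma\Psi-L)_i,\ \Big\{-\frac12\xi^kd_{kij}+\xi_{(i}(\Gamma+\Psi-L)_{j)}\Big\}^{\mathrm{TF}}\right).
\end{eqnarray}
The parameter $\sigma$ cancels in $\mathsf{P}=\mathsf{C}\mathsf{B}$:
\begin{eqnarray}
\mathsf{P}\mathsf{x}=\left(fK,\ \tilde{A}_{ij}+(f-1)(\xi_i\xi_j)^{\mathrm{TF}}K\right).
\end{eqnarray}
For the inner product defined by $\langle\mathsf{x},\mathsf{x}\rangle=K^2+|\tilde{A}_{ij}-(\xi_i\xi_j)^{\mathrm{TF}}K|^2$, the map $\mathsf{P}$ is self-adjoint with eigenvalues $f$ and $1$.
Put $\mathsf{y}_1=\mathsf{C}\mathsf{y}$ and $\mathsf{y}_0=\mathsf{y}-\mathsf{B}\mathsf{P}^{-1}\mathsf{y}_1$.
In these variables, the map above is $(\mathsf{x},\mathsf{y}_1,\mathsf{y}_0)\mapsto(\mathsf{y}_1,\mathsf{P}\mathsf{x},0)$.
It is symmetric with respect to the quadratic form
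\begin{eqnarray}
\langle\mathsf{x},\mathsf{P}\mathsf{x}\rangle+\langle\mathsf{y}_1,\mathsf{y}_1\rangle+|\mathsf{y}_0|^2,
\end{eqnarray}
which is positive definite and smooth in $U$ and $\xi$.
This proves (a).
The gravitational characteristic speeds are $0$, $\pm1$ and $\pm\sqrt{f}$ for all $\sigma$ and $\kappa$.

\end{document}
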